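\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\begin{document}

\title{Segre rings and pure free resolutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The degree sequences of pure free resolutions are classified for the homogeneous coordinate ring of any product of projective spaces in characteristic zero, and for its Veronese subrings and their linear sections. The proof realizes Segre rings and their Veronese subrings as symmetric algebras of involutive solutions of the Yang--Baxter equation. We also obtain the principal specialization of Sokal's conjecture on Hadamard products of Jacobi--Trudi matrices.
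\end{abstract}

\maketitle

\section{Introduction}
A minimal graded free resolution is called pure if its $j$-th term is generated in a single degree $d_j$ for each $j$. Boij and S\"oderberg \cite{BS} conjectured that over a polynomial ring in $D$ variables every sequence $d_0<\dots<d_D$ comes from a module of finite length. This was proved in characteristic zero by Eisenbud, Fl\o ystad and Weyman \cite{EFW}, and in general by Eisenbud and Schreyer \cite{ES}. Over a singular ring the interesting resolutions are infinite, and they have been understood in few cases, such as certain small hypersurface rings \cite{BBEG} and rational normal curves \cite{KuS}. Sam and VandeBogert \cite{SV} proposed to attack the problem for Koszul algebras with totally positive Hilbert function by building analogs of Schur modules, and they carried this out for quadric hypersurfaces. Here we solve it for the coordinate ring $A$ of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_r}$ embedded by $\mathcal O(\ell,\dots,\ell)$, in characteristic zero. Let $D$ be the Krull dimension of $A$ and $\rho$ the degree of its $h$-polynomial. We show that an infinite sequence $d_0<d_1<\cdots$ comes from a pure resolution over $A$ if and only if
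\[
\sum_{j>D}(d_j-d_{j-1}-1)<\rho,
\]
and that the module can then be taken to have finite length (Theorem \ref{main}). The same inequality classifies the degree sequences over linear sections (Corollary \ref{sections}). Quadrics and rational normal curves have $\rho=1$, so their pure resolutions are linear after step $D$. When $\rho>1$, nonlinear maps can be placed arbitrarily far out in the resolution.

The main step is to show that $A$ is the symmetric algebra of $A_1$ for a nonstandard action of the symmetric groups on the tensor powers of $A_1$ (Theorem \ref{symmetry}). The complexes of \cite{EFW} can then be evaluated on $A_1$. The action is given by an explicit shuffle operator, which is a many-colored analog of the splitting of the quantum Frobenius map \cite{L93}, \cite{Li}, \cite{McG}. The same operator bears on a conjecture of Sokal, that the minors of a Hadamard product of dual Jacobi--Trudi matrices are monomial positive. Angarone, Kim, Oh and Soskin \cite{AKOS} proved this for ribbon-like minors. We do not settle the conjecture, but we prove that \emph{every} minor has nonnegative, symmetric and unimodal coefficients after principal specialization (Theorem \ref{hadamard}).

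\section{Symmetries and Schur functors}
\label{schur}

\subsection{Symmetries}
Throughout, $\kk$ is a field of characteristic zero. In this section we collect the facts we need about the Schur functors attached to a solution of the Yang--Baxter equation, see \cite{Gu}.

\begin{definition}
A \textit{symmetry} on a finite dimensional vector space $V$ is an operator $R$ on $V\otimes V$ such that $R^2=1$ and $R_1R_2R_1=R_2R_1R_2$ on $V^{\otimes 3}$. Here $R_j$ denotes $R$ acting on the factors $j$ and $j+1$. Its \textit{symmetric algebra} $S(V,R)$ is the quotient of the tensor algebra of $V$ by the ideal generated by the image of $R-1$.
\end{definition}

The operators $R_j$ define an action of the symmetric group $\fS_k$ on $V^{\otimes k}$, and the graded piece $S^k(V,R)$ is the space of coinvariants.

Let $\mathcal S$ be the category of sequences $M=(M_k)_{k\geq0}$, where $M_k$ is a finite dimensional $\kk\fS_k$-module, with the tensor product given by induction from $\fS_i\times\fS_j$ to $\fS_{i+j}$. Schur--Weyl duality identifies $\mathcal S$ with a category of polynomial functors. Write $\sS_\lambda$ and $\sS_{\lambda/\mu}$ for the objects corresponding to the Schur and skew Schur functors. Let $\sA=\bigoplus_k\sS_{(k)}$ be the algebra in $\mathcal S$ corresponding to the symmetric algebra. Given a symmetry, set
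\[
M(V)=\bigoplus_{k\geq0}\,(V^{\otimes k}\otimes M_k)_{\fS_k}.
\]

\begin{lemma}
\label{functor}
The functor $M\mapsto M(V)$ from $\mathcal S$ to graded vector spaces is exact and monoidal, and it takes the algebra $\sA$ to $S(V,R)$. If $a_k=\dim S^k(V,R)$, with $a_k=0$ for $k<0$, then
\[
\dim \sS_{\lambda/\mu}(V)=\det(a_{\lambda_i-\mu_j-i+j}).
\]
If a group acts on $V$ and commutes with $R$, the same formula holds for characters.
\end{lemma}
\begin{proof}
Exactness holds because $\kk\fS_k$ is semisimple. The restriction of $V^{\otimes(i+j)}$ to $\fS_i\times\fS_j$ is $V^{\otimes i}\boxtimes V^{\otimes j}$, so Frobenius reciprocity gives associative isomorphisms $(M\otimes M')(V)\cong M(V)\otimes M'(V)$. Under these the product on $\sA(V)$ is induced by concatenation of tensors. The last two statements follow from the Jacobi--Trudi identity in the Grothendieck ring of $\mathcal S$.
\end{proof}

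\subsection{Total positivity}
Every minor of the Toeplitz matrix $(h_{j-i})$ of complete symmetric functions is zero or a skew Schur function. Thus Lemma \ref{functor} shows that the sequence $(a_k)$ is \textit{totally positive}, meaning that all minors of $(a_{j-i})$ are nonnegative. This was observed in \cite{Da} and \cite{Ha}. By \cite{AESW}, the generating function of a totally positive sequence with $a_0=1$ has the form
\begin{equation}
\label{edrei}
e^{\gamma u}\prod_j(1+b_ju)\Big/\prod_j(1-c_ju),
\end{equation}
where $\gamma,b_j,c_j\geq0$ and $\sum_j(b_j+c_j)<\infty$.

\begin{lemma}
\label{nonzero}
Suppose that $S(V,R)$ has Hilbert series $h(u)/(1-u)^D$, where $h$ is a polynomial of degree $\rho$ with $h(1)\neq0$. Then $\sS_\lambda(V)\neq0$ whenever $\lambda_{D+1}\leq\rho$.
\end{lemma}
\begin{proof}
By (\ref{edrei}) we have $h(u)=\prod_{j=1}^\rho(1+b_ju)$ with all $b_j>0$. Lemma \ref{functor} and the addition formula for Schur functions give
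\[
\dim\sS_\lambda(V)=\sum_{\mu\subseteq\lambda}s_\mu(1^D)\,s_{\lambda'/\mu'}(b_1,\dots,b_\rho).
\]
All terms are nonnegative. The term with $\mu=(\lambda_1,\dots,\lambda_D)$ is positive, since the columns of $\lambda'/\mu'$ then have length at most $\rho$.
\end{proof}

\subsection{The Eisenbud--Fl\o ystad--Weyman complex}
Let $e_1,e_2,\dots$ be positive integers, all but finitely many of which equal $1$. Define partitions $\lambda=\alpha(0)$ and $\alpha(j)$ by
\begin{equation}
\label{shapes}
\lambda_i=\sum_{j>i}(e_j-1),\qquad \alpha(j)=(\lambda_1+e_1,\dots,\lambda_j+e_j,\lambda_{j+1},\lambda_{j+2},\dots).
\end{equation}
Note that $\lambda_i+e_i=\lambda_{i-1}+1$ for $i\geq2$. Set $\sF_j=\sA\otimes\sS_{\alpha(j)}$. By Pieri's rule there is a nonzero map of $\sA$-modules $\sF_j\to\sF_{j-1}$, unique up to a scalar.

\begin{prop}
\label{efw}
These maps make $\sF_\bullet$ a complex with $H_j(\sF_\bullet)=0$ for $j>0$. The module $H_0(\sF_\bullet)$ is nonzero in only finitely many degrees.
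\end{prop}
\begin{proof}
Let $E$ be an ordinary vector space of dimension $m$, where $e_j=1$ for $j>m$. It is proved in \cite[Section 3]{EFW} that the modules $\Sym(E)\otimes S_{\alpha(j)}(E)$ with the Pieri maps form a complex which is exact in positive homological degrees. Evaluation at $E$ is exact and faithful on objects of degree at most $m$. Letting $m$ grow, we obtain the first claim.

Suppose $\sS_\nu$ occurs in $\sF_0$. Then it occurs once, and $\nu/\lambda$ is a horizontal strip. If $\nu_1\geq\lambda_1+e_1$ then $\sS_\nu$ also occurs in $\sF_1$. It does not occur in $\sF_2$, as $\nu_2\leq\lambda_1<\alpha(2)_2$. By exactness at $\sF_1$ it is therefore absent from $H_0$. Only finitely many $\nu$ remain.
\end{proof}

\section{The contracted shuffle operator}
\label{shuffle}

\subsection{The kernel}
Fix positive integers $r$ and $\ell$. In this section we assume that $\kk$ contains an element $q$ such that $\omega=q^r$ is a primitive $\ell$-th root of unity. When $\ell=1$ we take $q=1$.

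We work with finite sets of indeterminates, each of which has a \textit{color} in $\mathbb Z/r$. For such a set $P$, let $P^{(i)}$ be the subset of color $i$, and let $\wt P=(|P^{(i)}|)_i\in\mathbb N^r$ be its \textit{weight}. Put $\one=(1,\dots,1)$ and $\delta=\ell\one$. A \textit{block} is a set of weight $\delta$. For disjoint sets $P$ and $Q$ define
\[
\zeta(P,Q)=\prod_{i\in\mathbb Z/r}\frac{\prod_{x\in P^{(i)},\,y\in Q^{(i+1)}}(x-qy)}{\prod_{x\in P^{(i)},\,y\in Q^{(i)}}(x-y)}.
\]
This is multiplicative in each argument with respect to disjoint union. It is homogeneous of degree $\langle\wt P,\wt Q\rangle$, where $\langle a,b\rangle=\sum_ia_i(b_{i+1}-b_i)$. We have
\begin{equation}
\label{form}
\langle\one,a\rangle=\langle a,\one\rangle=0,\qquad \langle a,a\rangle=-\tfrac12\sum_i(a_{i+1}-a_i)^2.
\end{equation}
We will often use that a rational function which is symmetric in $x$ and $x'$, and has at most a simple pole along $x=x'$, has no pole there.

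\begin{lemma}
\label{binomial}
Let $0\leq j\leq\ell$ and $\wt T=(\ell+j)\one$. Then
\[
\sum_{X\subseteq T,\ \wt X=j\one}\zeta(T\setminus X,X)=\begin{cases}1&\text{if }j<\ell,\\2&\text{if }j=\ell.\end{cases}
\]
\end{lemma}
\begin{proof}
The sum has no poles and has degree zero, so it is a constant. Let $n=\ell+j$, and label the variables of color $i$ as $x_{a,i}$, where $1\leq a\leq n$ and $1\leq i\leq r$. Substitute $x_{a,i}=q^{-i}u_a$. No denominator vanishes. The term of $X$ vanishes if $x_{a,i}\notin X$ and $x_{a,i+1}\in X$ for some $a$ and some $i<r$. So in a surviving term the sets $\{a:x_{a,i}\in X\}$ decrease with $i$. They all have $j$ elements, and hence they all equal one set $J$. Cancelling factors, the sum becomes
\[
\sum_{|J|=j}\ \prod_{a\notin J,\,b\in J}\frac{u_a-\omega u_b}{u_a-u_b}.
\]
Letting each ratio $u_{a+1}/u_a$ tend to zero, we get $\sum_J\omega^{\#\{a\notin J,\,b\in J\,:\,a>b\}}$. This is the value at $z=\omega$ of the Gaussian binomial coefficient $\prod_{a=1}^j(1-z^{\ell+a})/(1-z^a)$. The factors with $a<\ell$ take the value $1$, and the factor with $a=\ell$ is $1+z^\ell$.
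\end{proof}

The next identity is the heart of the construction.

\begin{lemma}
\label{key}
Let $T$ and $C$ be disjoint, with $\wt C=c$ and $\wt T=\delta+c$, where $0\leq c_i\leq\ell$ for all $i$. Then
\[
\sum_{X\subseteq T,\ \wt X=c}\zeta(T\setminus X,X)\,\zeta(X,C)\ -\ \zeta(T,C)=\begin{cases}0&\text{if }c\neq\delta,\\1&\text{if }c=\delta.\end{cases}
\]
\end{lemma}
\begin{proof}
Call the left-hand side $G(T,C)$. We use induction on $|C|$, the case $C=\emptyset$ being trivial. By symmetry $G$ has no pole along $x=x'$ for $x,x'\in T$. The other possible poles are simple, and lie along $x=y$ where $x\in T$ and $y\in C$ have the same color. Only the terms with $x\in X$ contribute to the residue there. Write $T'$, $X'$ and $C'$ for the sets obtained by removing $x$ or $y$. Then
\begin{align*}
\zeta(T\setminus X,X)\zeta(X,C)&=\zeta(T'\setminus X',X')\zeta(X',C')\cdot\zeta(T'\setminus X',x)\zeta(X',y)\cdot\zeta(x,C),\\
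\zeta(T,C)&=\zeta(T',C')\cdot\zeta(T',y)\cdot\zeta(x,C).
\end{align*}
At $y=x$ the middle factor in each line becomes $\zeta(T',x)$. The residue is therefore a multiple of $G(T',C')$, which is zero by induction since $\wt C'\neq\delta$.

Thus $G(T,C)$ is a polynomial. By (\ref{form}) it is homogeneous of degree $\langle c,c\rangle$, which is negative unless $c=j\one$ for some $j$. So $G=0$ in all other cases. If $c=j\one$ then $G$ is a constant, and we compute it by setting the variables of $C$ to zero. This turns $\zeta(X,C)$ and $\zeta(T,C)$ into $1$, and the result follows from Lemma \ref{binomial}.
\end{proof}

\subsection{The braid relation}
Let $P_1,\dots,P_k$ be disjoint blocks. Let $K_k$ be the space of rational functions $f(P_1,\dots,P_k)$ which are symmetric in each set $P_j^{(i)}$. For $1\leq j<k$ define an operator on $K_k$ by
\begin{equation}
\label{U}
(U_jf)(P_1,\dots,P_k)=\sum_{Q\sqcup Q'=P_j\cup P_{j+1}}\zeta(Q,Q')\,f(P_1,\dots,P_{j-1},Q,Q',P_{j+2},\dots,P_k).
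\end{equation}
Here and below such sums run over ordered decompositions into blocks. Note that $U_jf$ is symmetric in the variables of each color in $P_j\cup P_{j+1}$.

\begin{prop}
\label{braid}
The operators $U_j-1$ satisfy the Coxeter relations of $\fS_k$. We have $U_jf=2f$ if and only if $f$ is symmetric in the variables of each color in $P_j\cup P_{j+1}$.
\end{prop}
\begin{proof}
The second statement follows from Lemma \ref{binomial} with $j=\ell$. It implies $U_j^2=2U_j$, that is, $(U_j-1)^2=1$. Clearly $U_j$ and $U_{j'}$ commute if $|j-j'|>1$. Given the quadratic relation, the braid relation is equivalent to
\[
U_1U_2U_1-U_1=U_2U_1U_2-U_2,
\]
and we may assume $k=3$. Let $S=P_1\cup P_2\cup P_3$. We claim that both sides send $f$ to
\begin{equation}
\label{full}
\sum_{Q_1\sqcup Q_2\sqcup Q_3=S}\zeta(Q_1,Q_2)\zeta(Q_1,Q_3)\zeta(Q_2,Q_3)\,f(Q_1,Q_2,Q_3).
\end{equation}

For a decomposition $S=Q_1\sqcup Q_2\sqcup Q$, the function $(U_1f)(Q_1,Q_2,Q)$ depends only on the choice of $Q$. Denote it by $g[Q]$. Then (\ref{full}) equals $\sum_Q\zeta(S\setminus Q,Q)\,g[Q]$, while
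\[
U_1U_2U_1f=\sum_{Q_1\sqcup Q_2=P_1\cup P_2}\ \sum_{Q'\sqcup Q=Q_2\cup P_3}\zeta(Q_1,Q_2)\,\zeta(Q',Q)\,g[Q].
\]
Fix a block $Q\subseteq S$ and put
\[
C=Q\cap P_3,\qquad Y=Q\setminus P_3,\qquad Z=P_3\setminus Q,\qquad T=(P_1\cup P_2)\setminus Y.
\]
If $c=\wt C$ then $\wt T=\delta+c$. The terms involving $g[Q]$ correspond to the subsets $X\subseteq T$ of weight $c$, with $Q_1=T\setminus X$, $Q_2=X\cup Y$ and $Q'=X\cup Z$. Since $Q=Y\cup C$, the coefficient of $g[Q]$ is
\[
\zeta(T,Y)\,\zeta(Z,Q)\sum_X\zeta(T\setminus X,X)\,\zeta(X,C).
\]
Now $S\setminus Q=T\cup Z$. So by Lemma \ref{key} this coefficient is $\zeta(S\setminus Q,Q)$ if $Q\neq P_3$, and $\zeta(S\setminus Q,Q)+1$ if $Q=P_3$. As $g[P_3]=U_1f$, the claim follows for $U_1U_2U_1-U_1$.

Let $\zeta^*$ be the kernel obtained by replacing $q$ by $q^{-1}$ and each color $i$ by $-i$. If $P$ and $Q$ are blocks, the numerator and the denominator of $\zeta(Q,P)$ each have $r\ell^2$ factors. Hence $\zeta(Q,P)=q^{r\ell^2}\zeta^*(P,Q)=\zeta^*(P,Q)$. Reversing the order of the three blocks therefore turns the identity just proved, applied to $\zeta^*$, into the claim for $U_2U_1U_2-U_2$.
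\end{proof}

\begin{remark}
When $r=1$ the sum (\ref{U}) is a Hall--Littlewood symmetrization \cite[III.1]{Mac}. In this case Proposition \ref{braid} is a form of the splitting of the quantum Frobenius map: at a root of unity, the $\ell$-th divided powers satisfy the classical relations on weights divisible by $\ell$. The splitting is due to Lusztig \cite[Chapter 35]{L93} for half of a quantum group, to Littelmann \cite{Li} for modules, and to McGerty \cite[Proposition 3.4]{McG} for the modified quantum group. Our use of Gaussian binomials in Lemma \ref{binomial} is taken from these works. When $q=1$, the function $\zeta$ is the shuffle kernel of the cyclic quiver with $r$ vertices, as in \cite{KoS} and \cite{SW}. For several colors the unwanted terms of the braid relation vanish for a second reason, namely that the form (\ref{form}) is negative semidefinite with radical spanned by $\one$.
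\end{remark}

\subsection{Segre rings as symmetric algebras}
Fix positive integers $n_1,\dots,n_r$. Let $E_i$ be the dual of the space of polynomials of degree at most $n_i$ in one variable, and set
\begin{equation}
\label{A}
A=\bigoplus_{k\geq0}\Sym^{k\ell}(E_1)\otimes\dots\otimes\Sym^{k\ell}(E_r).
\end{equation}
This is the homogeneous coordinate ring of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_r}$ embedded by $\mathcal O(\ell,\dots,\ell)$.

\begin{theorem}
\label{symmetry}
There is a symmetry $R$ on $V=A_1$ such that $S(V,R)\cong A$ as graded algebras.
\end{theorem}
\begin{proof}
Let $W_k$ be the space of polynomials in a set of weight $k\delta$ which are symmetric in the variables of each color, and have degree at most $n_i$ in each variable of color $i$. Put $W=W_1$, so that $W_k\subseteq W^{\otimes k}\subseteq K_k$. A symmetric polynomial is a symmetric tensor, so $W_k$ is the dual of $A_k$. The inclusion $W_k\subseteq W^{\otimes k}$ is dual to the multiplication map $V^{\otimes k}\to A_k$.

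If $f\in W^{\otimes k}$ then $U_jf$ has no poles, by symmetry. For blocks $Q$ and $Q'$, each variable appears in $\ell$ factors of the numerator of $\zeta(Q,Q')$ and in $\ell$ factors of the denominator. Hence $U_jf$ satisfies the same degree bounds as $f$, and $U_j$ preserves $W^{\otimes k}$. By Proposition \ref{braid}, the operator $U_1-1$ is a symmetry on $W$, and the space of $\fS_k$-invariants in $W^{\otimes k}$ is $W_k$.

Let $R$ be the transpose of $U_1-1$. The projection $V^{\otimes k}\to S^k(V,R)$ is dual to the inclusion of these invariants, so it is the multiplication map $V^{\otimes k}\to A_k$.
\end{proof}

\begin{remark}
The choice of coordinates in this construction cannot be avoided. Already for the Segre ring of $\mathbb P^1\times\mathbb P^1$, no such $R$ commutes with a maximal torus of $GL_2\times GL_2$. Otherwise Lemma \ref{functor} would show that
\[
(1-x_1x_2y_1y_2u^2)\Big/\prod_{i,j}(1-x_iy_ju)
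\]
generates a totally positive sequence for all positive $x_i,y_j$. For generic values this function has a positive zero, contradicting (\ref{edrei}).
\end{remark}

\section{Pure resolutions}
\label{pure}

\subsection{A bound on the degrees}
Let $B$ be a commutative standard graded $\kk$-algebra, and let $d=(d_0<d_1<\cdots)$ be a sequence of integers. A finitely generated graded $B$-module has a \textit{pure resolution of type $d$} if the terms of its minimal free resolution are $B(-d_j)^{\beta_j}$, with all $\beta_j>0$.

Suppose that $B$ is Cohen--Macaulay of dimension $D$. Finite sequences then present no difficulty. By the Auslander--Buchsbaum formula they have at most $D+1$ terms. Every such sequence occurs, by base change of the resolutions of \cite{EFW} from a polynomial subring generated by a regular sequence of linear forms. So we consider only infinite sequences. The following is a consequence of the standard regularity bound over a Koszul algebra, see \cite{AE}.

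\begin{lemma}
\label{bound}
Let $B$ be Cohen--Macaulay and Koszul, of dimension $D$, with $h$-polynomial of degree $\rho$. If a $B$-module has an infinite pure resolution of type $d$, then
\begin{equation}
\label{criterion}
\sum_{j>D}(d_j-d_{j-1}-1)<\rho.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_\bullet$ be the resolution and $M$ the module. Let $\bar B$ be the quotient of $B$ by a linear system of parameters. Then $\bar B$ has top degree $\rho$. It is Koszul, because this property passes to quotients by regular linear forms \cite{BF}.

Since $\Tor_j^B(M,\bar B)=0$ for $j>D$, the complex $\bar F_\bullet=F_\bullet\otimes_B\bar B$ is exact in homological degrees greater than $D$. Thus $\bar F_{D+1+\bullet}$ is the minimal free resolution of a submodule $N\subseteq\bar F_D$. The module $N$ has a finite filtration with quotients $\kk(-a)$, where $a\leq d_D+\rho$. As $\bar B$ is Koszul, $\Tor_j^{\bar B}(N,\kk)$ vanishes in degrees greater than $d_D+\rho+j$. Hence $d_{D+1+j}-d_D-(j+1)\leq\rho-1$ for all $j\geq0$, which is (\ref{criterion}).
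\end{proof}

\subsection{Existence}
Let $A$ be the ring (\ref{A}), now over any field $\kk$ of characteristic zero. It is Koszul \cite{BF}. By the K\"unneth formula, the line bundle $\mathcal O(k\ell,\dots,k\ell)$ has no intermediate cohomology, and it has top cohomology exactly when $k\ell\leq-n_i-1$ for all $i$. So $A$ is Cohen--Macaulay, and its dimension and the degree of its $h$-polynomial are
\[
D=1+\sum_in_i,\qquad \rho=D-\max_i\left\lceil\frac{n_i+1}{\ell}\right\rceil.
\]

\begin{theorem}
\label{main}
For an infinite sequence of integers $d=(d_0<d_1<\cdots)$ the following are equivalent.
\begin{enumerate}
\item Some finitely generated graded $A$-module has a pure resolution of type $d$.
\item Some graded $A$-module of finite length has a pure resolution of type $d$.
\item $\sum_{j>D}(d_j-d_{j-1}-1)<\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Lemma \ref{bound}, it remains to show that (3) implies (2). If $\kk'$ is a finite extension of $\kk$, a pure resolution over $A\otimes\kk'$ is also a pure resolution over $A$, of the same type. So we may assume that $\kk$ contains the element $q$ of Section \ref{shuffle}, and identify $A$ with $S(V,R)$ by Theorem \ref{symmetry}.

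Put $e_j=d_j-d_{j-1}$. By (3) almost all $e_j$ equal $1$, so we have the partitions (\ref{shapes}) and the complex $\sF_\bullet$. By Lemma \ref{functor} and Proposition \ref{efw},
\[
\cdots\longrightarrow A\otimes\sS_{\alpha(2)}(V)\longrightarrow A\otimes\sS_{\alpha(1)}(V)\longrightarrow A\otimes\sS_{\alpha(0)}(V)
\]
is a free resolution of an $A$-module of finite length. Its $j$-th term is generated in degree $|\alpha(j)|=|\lambda|+d_j-d_0$. These degrees increase strictly, so the resolution is minimal.

We must check that no term vanishes. Condition (3) says that $\lambda_D<\rho$. The part $\alpha(j)_{D+1}$ equals $\lambda_{D+1}$ if $j\leq D$, and $\lambda_D+1$ if $j>D$. In both cases it is at most $\rho$, so $\sS_{\alpha(j)}(V)\neq0$ by Lemma \ref{nonzero}. After a shift of grading, the resolution is pure of type $d$.
\end{proof}

\begin{remark}
When $q\in\kk$, the Betti numbers of these resolutions are the determinants of Lemma \ref{functor}, with $a_k=\prod_i\binom{k\ell+n_i}{n_i}$. For the Segre ring of $(\mathbb P^1)^r$ with $r\geq2$ we have $a_k=(k+1)^r$, $D=r+1$ and $\rho=r-1$. So the first $r+1$ maps can have any positive degrees, and the degrees of the later maps can exceed $1$ by a total of $r-2$, in any positions.
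\end{remark}

\subsection{Linear sections}
Let $B$ be the quotient of $A$ by a regular sequence of $c$ linear forms. It is Cohen--Macaulay and Koszul, of dimension $D-c$, and has the same $h$-polynomial as $A$. An example is the coordinate ring of the variety of point-hyperplane flags in $\mathbb P^n$.

\begin{cor}
\label{sections}
Some finitely generated graded $B$-module has an infinite pure resolution of type $d$ if and only if $\sum_{j>D-c}(d_j-d_{j-1}-1)<\rho$.
\end{cor}
\begin{proof}
The condition is necessary by Lemma \ref{bound}. If it holds, then Theorem \ref{main} gives a pure resolution $F_\bullet$ over $A$ of type $(d_0-c,\dots,d_0-1,d_0,d_1,\dots)$. As $B$ has projective dimension $c$ over $A$, the complex $F_\bullet\otimes_AB$ is exact in homological degrees greater than $c$. Hence $F_{c+\bullet}\otimes_AB$ is a pure resolution of type $d$.
\end{proof}

\begin{remark}
Our construction needs the same number of variables of each color in a block, so it does not cover the embeddings by $\mathcal O(\ell_1,\dots,\ell_r)$ with unequal $\ell_i$. We also make no claim about the cone of all Betti tables over $A$.
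\end{remark}

\section{Hadamard products}
\label{had}

\subsection{Two further symmetries}
In this section $\ell=1$ and $q=1$. A block is now a tuple $P=(x_1,\dots,x_r)$, and for $Q=(y_1,\dots,y_r)$ we have
\[
\zeta(P,Q)=\frac{\nu(P,Q)}{\prod_i(x_i-y_i)},\qquad \nu(P,Q)=\prod_i(x_i-y_{i+1}).
\]
The space $W$ in the proof of Theorem \ref{symmetry} is a tensor product of irreducible representations of $SL_2$, acting by M\"obius substitutions. Since $\zeta$ is invariant under simultaneous M\"obius transformations, the symmetry $U_1-1$ on $W$ commutes with $SL_2$. We derive two more symmetries from it. Let $\partial_j$ be the product, over the $r$ colors, of the divided difference operators for the two variables of that color in $P_j\cup P_{j+1}$. Then $U_jf=\partial_j(\nu(P_j,P_{j+1})f)$.

\begin{lemma}
\label{exterior}
Set $U_j'f=\nu(P_j,P_{j+1})\,\partial_jf$. Then $R'=U_1'-1$ is an $SL_2$-equivariant symmetry on $W$, and $S^k(W,R')\cong\Lambda^k(E_1^*)\otimes\dots\otimes\Lambda^k(E_r^*)$.
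\end{lemma}
\begin{proof}
Let $\Gamma=\prod_{j<j'}\nu(P_j,P_{j'})$. The quotient $\Gamma/\nu(P_j,P_{j+1})$ is symmetric in the two variables of each color in $P_j\cup P_{j+1}$, so it commutes with $\partial_j$. Hence $U_j'=\Gamma U_j\Gamma^{-1}$ on $K_k$, and the Coxeter relations follow from Proposition \ref{braid}.

For each variable of $P_j\cup P_{j+1}$, the operator $\partial_j$ lowers the degree bound by one, and $\nu$ has degree one. So $U_j'$ preserves $W^{\otimes k}$. It is the composite of $r$ antisymmetrizers with multiplication by $\zeta$, so it is equivariant. Finally the image of $R'-1$ is $\ker U_1'=\ker\partial_1$. This is the sum, over the colors $i$, of the subspaces of polynomials symmetric in the two variables of color $i$. The description of $S^k(W,R')$ follows.
\end{proof}

Let $N=\sum_in_i$. Let $\bar W$ be the space of polynomials of degree at most $N$ in one variable, and let $\pi\colon W\to\bar W$ be the surjection which sets all the variables equal.

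\begin{lemma}
\label{diagonal}
The operator $U_1-1$ restricts to an $SL_2$-equivariant symmetry $R^0$ on $W^0=\ker\pi$. The Hilbert series of $S(W^0,R^0)$, with $t$ recording the polynomial degree, is
\[
\prod_{j=0}^N(1-ut^j)\cdot\sum_{k\geq0}u^k\prod_ih_k(1,t,\dots,t^{n_i}).
\]
\end{lemma}
\begin{proof}
The terms of (\ref{U}) are indexed by the set $J$ of colors in which the variables of $P_1$ and $P_2$ are exchanged. Set all variables of $P_1$ equal. The term of $J$ then vanishes if $i\notin J$ and $i+1\in J$ for some $i$. This leaves only $J=\emptyset$ and $J=\mathbb Z/r$, and in these two terms $\zeta$ becomes $1$. So $(\pi\otimes1)(U_1-1)=\tau(1\otimes\pi)$, where $\tau$ is the ordinary flip. In the same way $(1\otimes\pi)(U_1-1)=\tau(\pi\otimes1)$.

It follows that $U_1-1$ preserves the filtration of $W\otimes W$ induced by $W^0\subseteq W$. On the associated graded space it acts by $\tau$, except on $W^0\otimes W^0$. The symmetric algebra of this associated graded symmetry is therefore $S(W^0,R^0)\otimes\Sym(\bar W)$. As $\kk\fS_k$ is semisimple, it has the same Hilbert series as $\bigoplus_kW_k$, which gives the formula.
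\end{proof}

\subsection{Coefficientwise total positivity}
From now on $e_k$ denotes an elementary symmetric function. Sokal's conjecture, as reported in \cite{AKOS}, asserts that all minors of the matrix $(e_{j-i}(\mathbf x)\,e_{j-i}(\mathbf y))$ have nonnegative coefficients as polynomials in $\mathbf x$ and $\mathbf y$. Case (1) below is its principal specialization, for any number of factors.

\begin{theorem}
\label{hadamard}
Let $(a_k(t))_{k\geq0}$ be one of the following sequences.
\begin{enumerate}
\item $a_k(t)=\prod_ie_k(1,t,\dots,t^{n_i})$.
\item $a_k(t)=\prod_ih_k(1,t,\dots,t^{n_i})$.
\item $a_k(t)=\sum_wt^{\operatorname{maj}(w)}$, summed over the permutations $w$ of the multiset $\{1^{n_1},\dots,r^{n_r}\}$ which have $k$ descents.
\end{enumerate}
Then every minor of the matrix $(a_{j-i}(t))$ is a polynomial in $t$ whose coefficients are nonnegative, symmetric and unimodal.
\end{theorem}
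\begin{proof}
The three sequences are the graded dimensions of $S^k(W,R')$, $S^k(W,U_1-1)$ and $S^k(W^0,R^0)$. For (1) this is Lemma \ref{exterior}. For (2) it holds because coinvariants and invariants are isomorphic. For (3) it follows from MacMahon's formula \cite{MM}, which identifies the series of Lemma \ref{diagonal} with $\sum_wu^{\operatorname{des}(w)}t^{\operatorname{maj}(w)}$.

By Lemma \ref{functor}, each nonzero minor is the graded dimension of some $\sS_{\lambda/\mu}$ evaluated on the relevant symmetry. This is a representation of $SL_2$ in which the part of degree $m$ has weight $2m-N|\lambda/\mu|$. Its graded dimension is therefore nonnegative, symmetric and unimodal.
\end{proof}

\begin{remark}
At $t=1$, case (3) and (\ref{edrei}) recover Simion's theorem \cite{Si} that the descent polynomial of a multiset has only real zeros. Our symmetries preserve the total polynomial degree but not the grading by monomials in $\mathbf x$ and $\mathbf y$, which is why the argument does not prove Sokal's conjecture itself.
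\end{remark}

\end{document}
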